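\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{ALL CENTRAL CHARGES OF ACCELERATED FRAMES, THEIR LAGRANGIANS AND THEIR POSITIVE-ENERGY REALIZATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider all finite-dimensional algebras of rigid changes of frame that contain time translations, rotations and a time-dependent or constant displacement. Each is labelled by a polynomial $p$. In any dimension $D=d+1$ its central charges, apart from at most one scalar charge for $d\le 2$, form a single rational function $R$. We determine all smooth quasi-invariant Lagrangians, of any order and with any internal variables, and show that these charges always come from one quadratic term. A unitary realization with energy bounded below exists exactly when the scalar charge vanishes and $R$ is a sum of free-particle and oscillator propagators with the physical sign. If constant accelerations are symmetries, such a realization has zero momentum.
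\end{abstract}

\section{Introduction}

Lukierski, Stichel and Zakrzewski \cite{LSZ} enlarged the Galilei algebra by generators $F_i$ of constant accelerations. They found one central charge $c$ for arbitrary $D=d+1$ and three charges $c,\theta,\theta'$ for $D=2+1$, and realized them by bilinear Lagrangians. Later work took two directions.

\noindent i) A cosmological constant was included \cite{LSZ2,LT}. Gomis and Lukierski \cite{GL} added one more order of acceleration and found two charges, or four in the plane.

\noindent ii) Accelerations of every order occur in the conformal Galilei and Newton--Hooke algebras, where conformal symmetry leaves a single charge \cite{MT,GM}. This charge is realized by free higher-derivative particles \cite{GK}. A Pais--Uhlenbeck oscillator with generic frequencies likewise realizes one particular extension of its symmetry algebra \cite{And}.

Enlargements of arbitrary order were proposed for study in \cite{GL}, and the problem of ghosts was raised in \cite{LSZ2,GK}. Here we treat all finite-dimensional enlargements together.

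Let $\KK$ be the field of matrices commuting with $SO(d)$. Thus $\KK=\RR$ for $d\ne2$. For $d=2$ we have $\KK=\RR+\RR\epsilon\cong\mathbb{C}$, where $\epsilon=(\epsilon_{ij})$ and $\epsilon^2=-1$. A polynomial in $s$ over $\KK$ acts on functions $f(t)\in\RR^d$ by $s=d/dt$. For a polynomial or rational function $a$ we define the adjoint $a^*(s)=\bar a(-s)$, where the bar transposes the coefficients.

Given a monic polynomial $p$ of degree $n\ge1$, let $V_p$ be the $nd$-dimensional space of solutions of $pf=0$. The algebra $\g_p$ has the generators
\begin{itemize}
\item $J_\Omega=-(\Omega x)\cdot\nabla$, with $\Omega\in so(d)$ (rotations),
\item $T_f=-f(t)\cdot\nabla$, with $f\in V_p$ (displacements),
\item $H=\partial_t$ (time translations),
\end{itemize}
and the nonzero commutators
\begin{equation}\label{alg}
[J_\Omega,J_{\Omega'}]=J_{[\Omega,\Omega']},\qquad
[J_\Omega,T_f]=T_{\Omega f},\qquad [H,T_f]=T_{\dot f}.
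\end{equation}
The Galilei algebra is $p=s^2$. The algebra of \cite{LSZ} is $p=s^3$, with $P_i,K_i,F_i$ given by $f=e_i,\,te_i,\,t^2e_i$. The algebras of \cite{LSZ2} and \cite{GL} are $p=s(s^2\pm\nu^2)$ and $p=s^2(s^2\pm\nu^2)$.

Our results are stated in terms of the real vector space
\begin{equation}
\cR_p=\{R\in\KK(s):\ R^*=R,\ \ R(\infty)=0,\ \ pR\ \hbox{is a polynomial}\}.
\end{equation}
With each $R\in\cR_p$ we associate the polynomial $Q=p^*Rp$. It satisfies $Q^*=Q$ and $\deg Q<2n$.

\medskip\noindent{\bf A. Central charges.}
{\it The possible central terms in $[T_f,T_g]$ are in linear one-to-one correspondence $R\mapsto\omega_R$ with $\cR_p$. If $r=\deg\gcd(p,p^*)$, the number of these charges is
\begin{equation}\label{count}
\dim\cR_p=\lfloor r/2\rfloor\quad(d\ne2),\qquad \dim\cR_p=r\quad(d=2).
\end{equation}
There is one further charge $\kappa$ in $[H,J]$ if $d=2$, and in $[H,P]$ if $d=1$ and $p(0)=0$. There are no others.}

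\medskip\noindent{\bf B. Lagrangians.}
{\it Let $y$ denote internal variables, unaffected by displacements. A smooth Lagrangian $L[x,y]$ of finite order is quasi-invariant under $\g_p$ if and only if, up to a total derivative,
\begin{equation}\label{general}
L=-\tfrac12\,x\cdot Qx+\Phi[px,y]+L_{\rm int}[y]+\gamma x .
\end{equation}
Here $Q=p^*Rp$ with $R\in\cR_p$. Under rotations and time translations $\Phi$ is invariant and $L_{\rm int}$ is quasi-invariant. The term $\gamma x$ occurs only for $d=1$. The Noether charges of the displacements have the brackets $\omega_R$, so $R$ is determined by $L$.}

\medskip\noindent{\bf C. Energy.}
{\it A central extension has a unitary realization with $H$ bounded below if and only if $\kappa=0$ and, with real parameters,
\begin{align}
R&=\sum_k\frac{m_k}{s^2+\nu_k^2}, && m_k\ge0 &&(d\ne2),\label{pos}\\
R&=\frac{m}{s^2}+\sum_k\frac{\mu_k}{\nu_k+\epsilon s}, && m\ge0,\ \ \mu_k\nu_k\ge0 &&(d=2).\label{pos2}
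\end{align}}

Several ingredients are known. The link between quasi-invariant Lagrangians and cohomology goes back to L\'evy-Leblond \cite{LL}. It is developed for first-order Lagrangians in \cite{KS} and for polynomial shifts of fields in \cite{WZ}. The boundary forms used below are Lagrange's concomitants, and conserved skew forms of higher-order linear equations are studied in systems theory \cite{RT}. For $d=1$ and $p=s^n$, the count in A is the known second Betti number of the standard filiform algebra \cite{Ver}. The charge $\kappa$ is familiar for the planar Galilei algebra \cite{BGGK}. To our knowledge A is new for general $p$, while B and C have not been given before even for $p=s^3$.

Section 2 shows that the list $\g_p$ is complete and proves A. Section 3 gives the charges explicitly for Galilean accelerations of any order, and finds which charges can be removed by filtering the displacements. Sections 4 and 5 prove B and C. We close with a few remarks.

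\section{Accelerated frames and their central charges (arbitrary $D=d+1$)}

We shall often use the fact that, at any given time, the values $f,\dot f,\dots,f^{(n-1)}$ are free coordinates on $V_p$. In particular, a polynomial annihilates $V_p$ only if it is divisible by $p$.

\subsection{The list of algebras}

Infinitesimal rigid changes of frame form the Coriolis algebra \cite{Duv} of smooth vector fields
\[
a\,\partial_t+\big(\Omega(t)x+f(t)\big)\cdot\nabla,\qquad a\in\RR,\quad\Omega(t)\in so(d).
\]
{\it Every finite-dimensional subalgebra $\g$ containing $H$, all $J_\Omega$ and some $T_f\ne0$ is one of the $\g_p$.}

Indeed, let $V=\{f:T_f\in\g\}$. This space is preserved by $d/dt$ and by $so(d)$. For $d\neq 2$ the identity and $so(d)$ generate all $d\times d$ matrices, so $V=U\otimes\RR^d$ for a space $U$ of real functions. For $d=2$, $V=U$ is a complex space of complex functions. In both cases let $p$ be the characteristic polynomial of $d/dt$ on $U$. Then $V\subset V_p$, and the dimensions agree, so $V=V_p$.

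Now let $\Omega(t)$ be the rotational part of an element of $\g$. Commuting this element with $T_f$ shows that multiplication by $\Omega(t)$ preserves $V$. Let $\chi$ be the characteristic polynomial of this operator on $V$. The values $f(t)$ span $\RR^d$, so $\chi(\Omega(t))=0$ for every $t$. Hence ${\rm tr}\,\Omega(t)^2$ takes finitely many values, and by continuity it is constant. The same holds for $\Omega(t)+\Omega_0$ with any constant $\Omega_0\in so(d)$. Therefore ${\rm tr}\,\Omega(t)\Omega_0$ is constant for all $\Omega_0$, and $\Omega(t)$ is constant. Thus $\g=\g_p$.

\subsection{Reduction to invariant two-forms}

A central extension adds a two-cocycle $\sigma(X,Y)$ to each commutator $[X,Y]$. Put $\omega(f,g)=\sigma(T_f,T_g)$. The Jacobi identity requires
\begin{equation}\label{inv}
\omega(\dot f,g)+\omega(f,\dot g)=0,\qquad \omega(\Omega f,g)+\omega(f,\Omega g)=0,
\end{equation}
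so $\omega$ is invariant under time shifts and rotations. Conversely, any invariant two-form on $V_p$, extended by zero, is a cocycle. Coboundaries have $\omega=0$, because displacements commute. It remains to find the cocycles with $\omega=0$ and then the solutions of (\ref{inv}).

Let $\omega=0$ and $d\ge2$. Averaging over the compact connected group $SO(d)$ does not change the class of $\sigma$, so we take $\sigma$ to be rotation invariant. The Jacobi identity then reads $\sigma(J_\Omega,[X,Y])=0$. Commutators span all the $T_f$, and for $d\ge3$ also all the $J_\Omega$. Moreover $\sigma(H,T_f)$ is a rotation-invariant linear functional of $f$, hence zero. Only $\kappa=\sigma(H,J)$ for $d=2$ survives. It defines a cocycle of the abelian quotient spanned by $H$ and $J$. It is nontrivial because $[H,J]=0$.

Let $\omega=0$ and $d=1$. Any linear functional $\sigma(H,T_f)=\ell(f)$ is a cocycle. It is a coboundary when $\ell(f)=\ell'(\dot f)$ for some $\ell'$, that is, when $\ell$ vanishes on the constants in $V_p$. This leaves one charge $\kappa=\ell(1)$ if $p(0)=0$, and none otherwise.

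\subsection{The central charges as a rational function}

For a polynomial $a=\sum a_ks^k$ and arbitrary functions $\xi,\eta$ define
\begin{equation}\label{conc}
C_a(\xi,\eta)=\sum_{i,j\ge0}(-1)^i\,\xi^{(i)}\cdot a_{i+j+1}\,\eta^{(j)} .
\end{equation}
Its derivative telescopes:
\begin{equation}\label{green}
\frac{d}{dt}C_a(\xi,\eta)=\xi\cdot a\eta-(a^*\xi)\cdot\eta .
\end{equation}
An expression linear in $\eta,\dot\eta,\dots$ with identically zero time derivative must vanish, as its highest term shows. Comparing derivatives therefore gives
\begin{equation}\label{rules}
C_{ab}(\xi,\eta)=C_a(\xi,b\eta)+C_b(a^*\xi,\eta),\qquad C_{a^*}(\xi,\eta)=-C_a(\eta,\xi).
\end{equation}

For $R\in\cR_p$ put $a=pR$. Then $\deg a<n$ and $Q=a^*p$. For $f,g\in V_p$ we define
\begin{equation}\label{omega}
\omega_R(f,g)=C_Q(f,g)=C_p(af,g),
\end{equation}
where the second form follows from (\ref{rules}). This is constant by (\ref{green}) and antisymmetric by (\ref{rules}). It is rotation invariant, and its constancy is the first condition in (\ref{inv}).

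To see that each invariant form arises exactly once, we note that
\begin{equation}\label{nondeg}
C_p(\xi,g)=0\ \hbox{ for all }g\in V_p\quad\Longrightarrow\quad\xi=0 .
\end{equation}
Indeed, at a given time choose $g=\dots=g^{(n-2)}=0$ and $g^{(n-1)}=\xi$. At that time $C_p(\xi,g)=|\xi|^2$. If $\omega_R=0$, then (\ref{nondeg}) shows that $a$ annihilates $V_p$. Hence $a=0$ and $R=0$.

Now let $\omega$ be any invariant two-form. By (\ref{green}) and (\ref{nondeg}), $C_p$ is a constant, invariant and nondegenerate pairing between the spaces $\ker p^*$ and $V_p$, which have equal dimensions. Therefore $\omega(f,g)=C_p(Mf,g)$ for a unique linear map $M:V_p\to\ker p^*$, and $M$ commutes with time shifts and rotations.

Write $(Mf)(0)=\sum_{k<n}a_kf^{(k)}(0)$. Time shifts extend this formula to all $t$, and rotations force $a_k\in\KK$. Thus $Mf=af$ with $\deg a<n$, and $\omega=C_{a^*p}$ on $V_p$. Since $p^*a$ annihilates $V_p$, we have $p^*a=b^*p$ for some $b$ with $\deg b<n$. Then
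\[
C_p(bf,g)=C_{p^*a}(f,g)=-C_{a^*p}(g,f)=-\omega(g,f)=C_p(af,g).
\]
By (\ref{nondeg}), $b=a$. Hence $R=a/p$ satisfies $R^*=R$, and $\omega=\omega_R$.

Finally we count. If $R\in\cR_p$, both $pR$ and $p^*R$ are polynomials. So $R=b/p_0$, where $p_0=\gcd(p,p^*)$ is monic of degree $r$ and $\deg b<r$. Since $p_0^*=(-1)^rp_0$, the condition $R^*=R$ reads $\bar b_j=(-1)^{r-j}b_j$. Thus $b_j$ is real for even $r-j$. For odd $r-j$ it is a real multiple of $\epsilon$ if $d=2$, and zero otherwise. This gives (\ref{count}) and completes the proof of A.

\section{Properties of the extended algebras}

Let $q$ be the monic denominator of $R$ in lowest terms, so that $q$ divides $p$ and $q^*=\pm q$. We have $\gcd(pR,p)=p/q$. Hence (\ref{omega}) and (\ref{nondeg}) give
\begin{equation}\label{rad}
\omega_R(f,g)=0\ \hbox{ for all }g\in V_p\quad\Longleftrightarrow\quad f\in V_{p/q},
\end{equation}
with $V_1=0$. We also need a consequence of applying (\ref{rules}) twice. For polynomials $S=S^*$ and $u$,
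\begin{equation}\label{filter}
C_{u^*Su}(f,g)=C_S(uf,ug)\qquad\hbox{whenever }Suf=Sug=0 .
\end{equation}

\subsection{Galilean accelerations of order $N$}

Take $p=s^{N+1}$ and let $A^a_i$, $0\le a\le N$, be the generator with $f=t^ae_i$. Then $Q=\sum_{k=N+1}^{2N+1}c_ks^k$. Here $c_k$ is real for even $k$. For odd $k$ it is proportional to $\epsilon$ and occurs only in the plane. Evaluating (\ref{conc}) at $t=0$ gives
\begin{equation}
[A^a_i,A^b_j]=(-1)^a\,a!\,b!\,(c_{a+b+1})_{ij},
\end{equation}
with $c_k=0$ for $k\le N$. There are $\lfloor (N+1)/2\rfloor$ such charges for $d\ne2$ and $N+1$ for $d=2$. The conformal charge of \cite{MT,GK} is $c_{N+1}$.

For $N=2$ the commutators of \cite{LSZ} correspond to
\begin{equation}\label{lsz}
Q=-\theta\epsilon s^3-cs^4+\frac{\theta'}{4}\epsilon s^5,\qquad
R=\frac{\theta\epsilon}{s^3}+\frac{c}{s^2}-\frac{\theta'\epsilon}{4s}.
\end{equation}
The algebras of \cite{LSZ2} and \cite{GL} have $r=3$ and $r=4$, and (\ref{count}) reproduces the numbers of charges found there.

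\subsection{Which charges can be removed by a change of basis}

For $\theta\ne0$, the charges $c$ and $\theta'$ were removed in \cite{LSZ} by mixing $P_i,K_i,F_i$. The general form of such a mixing is $T_f\to T_{uf}$, where the polynomial $u$ is coprime to $p$. This is an automorphism of $\g_p$. By (\ref{filter}), $C_{p^*Sp}$ vanishes on $V_p$ for any polynomial $S=S^*$, and the automorphism replaces $R$ by
\begin{equation}\label{equiv}
R'=u^*u\,R\quad\hbox{modulo polynomials}.
\end{equation}

{\it Two elements $R,R'\in\cR_p$ are related by (\ref{equiv}) if and only if they have the same denominator $q$ and $R'/R$ is positive at every zero of $q$ on the imaginary axis.} The axis includes $s=0$, and for $d=2$ we identify $\epsilon$ with $i$.

The conditions are necessary, because $u^*u$ is coprime to $q$ and equals $|u|^2$ on the imaginary axis.

Conversely, assume that they hold and that $R\ne0$. The numerators of $R$ and $R'$ are invertible modulo $q$. So there is a unique $\rho$ with $\deg\rho<\deg q$ such that $R'-\rho R$ is a polynomial, and $\rho$ is coprime to $q$. Uniqueness gives $\rho^*=\rho$. On the imaginary axis, $\rho/|q|^2$ is real, tends to $+\infty$ at the zeros of $q$ and tends to $0$ at infinity. It is therefore bounded below. For large $\Lambda$ the self-adjoint polynomial $\rho+\Lambda q^*q$ is then positive on the whole axis.

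The roots of this polynomial come in pairs $\lambda,-\bar\lambda$. Collecting those in the left half-plane, we obtain $\rho+\Lambda q^*q=u^*u$ with $u\in\KK[s]$. This $u$ satisfies (\ref{equiv}) and is coprime to $q$. Adding to $u$ a generic real multiple of $q$ preserves (\ref{equiv}) and makes $u$ coprime to $p$, as required.

For each $p$ there are thus only finitely many inequivalent extensions with $\kappa=0$. The surviving signs are of the type found in Williamson's classification of quadratic Hamiltonians \cite{Wil}. For $p=s^{N+1}$ only the order and sign of the most singular term of $R$ matter.

\section{Dynamical models realizing the central charges}

Let $x\in\RR^d$, and let $y$ belong to a connected manifold, possibly a point, on which $SO(d)$ acts. Displacements act on $x$ alone. For a many-body system, $x$ may be the position of one particle and $y$ the relative positions.

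Square brackets denote dependence on finitely many time derivatives. Lagrangians are smooth, are defined for all values of these derivatives, and may depend explicitly on $t$. Quasi-invariance means that each generator changes $L$ by a total derivative. We write $\simeq$ for equality up to a total derivative.

Let $E=\delta L/\delta x$, and let $\partial_\eta$ be the derivative along the variation $x\to x+\eta(t)$. If $L$ is quasi-invariant, then $E$ is a vector under rotations, has no explicit time dependence, and obeys $\partial_fE=0$ for $f\in V_p$. The Noether charges $G_f$, chosen linear in $f$, and their brackets are given by
\begin{equation}\label{noether}
\frac{dG_f}{dt}=-f\cdot E,\qquad \{G_f,G_g\}=-\partial_fG_g .
\end{equation}
The first relation is an off-shell identity and fixes $G_f$ up to a constant. The second says that $G_f$ generates $\delta x=-f$, as in \cite{LSZ}.

\subsection{The quadratic model}

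For $R\in\cR_p$ consider
\begin{equation}\label{LR}
L_R=-\tfrac12\,x\cdot Qx,\qquad E=-Qx .
\end{equation}
It is invariant under rotations and time translations, and $\partial_fL_R=-\frac12\frac{d}{dt}C_Q(f,x)$. From (\ref{green}) we obtain
\begin{equation}
G_f=C_Q(f,x),\qquad \{G_f,G_g\}=-C_Q(g,f)=\omega_R(f,g).
\end{equation}
Every $\omega_R$ is therefore realized. The choice (\ref{lsz}) gives the planar model of \cite{LSZ}.

The other terms of (\ref{general}) are also quasi-invariant, and they do not contribute to $\{G_f,G_g\}$. For $\Phi$, put $w=px$ and $\Pi=\delta\Phi/\delta w$. Then $E=p^*\Pi$ and $G_f=-C_{p^*}(f,\Pi)$, which depends on $x$ only through the invariant $w$. For $L_{\rm int}$ we may take $G_f=0$. For $\gamma x$ we have $G_f=-\gamma\int f\,dt$. This proves the ``if'' part of B and the statement about the brackets.

\subsection{The most general Lagrangian}

Let $L$ be any quasi-invariant Lagrangian. We bring it to the form (\ref{general}) in four steps.

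\medskip\noindent i) {\it The brackets are constant and antisymmetric.}
Integration by parts gives $\partial_\eta L=\eta\cdot E+\frac{d}{dt}\Theta(\eta)$, with $\Theta$ linear in $\eta$. Put $W(\xi,\eta)=\partial_\xi\Theta(\eta)-\partial_\eta\Theta(\xi)$. Since $\partial_\xi$ and $\partial_\eta$ commute,
\begin{equation}\label{W}
\frac{d}{dt}W(\xi,\eta)=\xi\cdot\partial_\eta E-\eta\cdot\partial_\xi E .
\end{equation}
For $g\in V_p$, the expression $W(g,\eta)+\partial_\eta G_g$ is linear in $\eta$. By (\ref{noether}) and (\ref{W}) its time derivative is zero, so it vanishes. Hence $\omega(f,g):=\{G_f,G_g\}=W(g,f)$. This is antisymmetric, and it is constant by (\ref{W}).

\medskip\noindent ii) {\it The charges can be made covariant.}
For $O\in SO(d)$, the function $G_{Of}[Ox,Oy]$ obeys the same relation (\ref{noether}) as $G_f[x,y]$. After averaging over $O$ we may assume that the two are equal.

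Next, $\ell(f)=\partial G_f/\partial t-G_{\dot f}$ has zero total derivative and is therefore constant. For $d\ge2$ it is a rotation-invariant linear functional, so $\ell=0$. For $d=1$ and $p(0)=0$, a term $\gamma x$ contributes $-\gamma$ to $\ell(1)$, which is the charge $\kappa$. We subtract such a term to make $\ell(1)=0$. Then, in all cases with $d=1$, we have $\ell(f)=\ell'(\dot f)$, and the replacement $G_f\to G_f+\ell'(f)$ removes $\ell$. We may thus assume
\begin{equation}\label{cov}
G_{Of}[Ox,Oy]=G_f[x,y],\qquad \partial G_f/\partial t=G_{\dot f}.
\end{equation}

Applying rotations and $\partial/\partial t$ to the constant $\partial_fG_g$ now shows that $\omega$ satisfies (\ref{inv}). By A, $\omega=\omega_R$ for a unique $R$. We subtract $L_R$, whose charges also satisfy (\ref{cov}). From now on $\partial_fG_g=0$ for all $f,g\in V_p$.

\medskip\noindent iii) {\it The remaining equation of motion has the form $E=p^*\pi$.}
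Use $x,\dots,x^{(n-1)}$ and $w=px,\dot w,\dots$ as independent variables. At any time, the displacements shift the first $n$ of these arbitrarily and fix the rest. So $G_g$ depends on $x$ only through $w$ and its derivatives. Being linear in $g$, it has a unique expansion
\[
G_g=\sum_{j<n}g^{(j)}(t)\cdot\pi_j[w,y].
\]
By (\ref{cov}), the $\pi_j$ are vectors with no explicit time dependence. Put $\pi=\pi_{n-1}$. For an arbitrary function $\xi$ consider
\[
\frac{d}{dt}\sum_{j<n}\xi^{(j)}\cdot\pi_j+\xi\cdot E-(p\xi)\cdot\pi .
\]
The terms with $\xi^{(n)}$ cancel, so this is linear in $\xi,\dots,\xi^{(n-1)}$. By (\ref{noether}) it vanishes for $\xi\in V_p$. Hence it vanishes for all $\xi$, and integration by parts gives $E=p^*\pi$.

\medskip\noindent iv) {\it Reconstruction of $L$.}
Scaling $x$ to zero at fixed $y$, we find
\[
L[x,y]-L[0,y]\simeq\int_0^1x\cdot E[\alpha x,y]\,d\alpha
\simeq\int_0^1w\cdot\pi[\alpha w,y]\,d\alpha=:\Phi[w,y].
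\]
This $\Phi$ is rotation invariant and has no explicit time dependence. Rotations and time translations preserve $x=0$, so $L_{\rm int}=L[0,y]$ is quasi-invariant under them. This completes the proof of B.

\subsection{Uniqueness at low order}

{\it Without internal variables, every quasi-invariant Lagrangian whose equation of motion has order less than $2n$ is equivalent to $L_R$, plus $\gamma x$ if $d=1$.}

Indeed, (\ref{general}) gives $E=-Qx+p^*\Pi[w]+\gamma$. Suppose that $\Pi$ is not constant, and let $w^{(k)}$ be the highest derivative on which it depends. Then $p^*\Pi$ depends on $w^{(k+n)}$, and hence on $x^{(k+2n)}$. This cannot cancel against $Qx$, because $\deg Q<2n$. So $\Pi$ is constant. For $d\ge2$ it vanishes by rotation covariance, and for $d=1$ it only changes $\gamma$.

In particular, for $d\ge2$ the bilinear models of \cite{LSZ} are the only ones, linear or not, with that symmetry and with equations of order at most five.

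\section{Realizations with energy bounded below}

Ostrogradsky's argument shows that nondegenerate higher-derivative Lagrangians have unbounded energy (see \cite{Smi}). It does not exclude a different realization of the same algebra with bounded energy. We now decide when one exists.

By a unitary realization we mean a strongly continuous unitary representation of the simply connected extended group, with the central generator equal to $1$. We put $\hbar=1$, so that commutators acquire a factor $i$. If $\kappa\ne0$, conjugation by $e^{i\alpha J}$ or $e^{i\alpha P}$ shifts $H$ by an arbitrary constant. Hence $\kappa=0$ is necessary, and we assume it below.

\subsection{Necessary conditions}

We use a standard convexity argument from the theory of semibounded representations \cite{Neeb}. On the dense invariant space of smooth vectors,
\begin{equation}\label{shift}
e^{-i\alpha T_f}He^{i\alpha T_f}=H-\alpha T_{\dot f}+\tfrac12\alpha^2h(f),\qquad h(f)=\omega_R(\dot f,f).
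\end{equation}
If $H$ is bounded below, every expectation value of (\ref{shift}) is bounded below as a function of $\alpha$. Therefore
\begin{equation}\label{nec}
h(f)\ge0,\qquad\hbox{and}\qquad h(f)=0\ \Longrightarrow\ T_{\dot f}=0 .
\end{equation}

We first locate the poles of $R$. The map $f\mapsto(p/q)f$ sends $V_p$ onto $V_q$. By (\ref{filter}), $\omega_R$ on $V_p$ is the pullback of $\omega_R$ on $V_q$. So $h\ge0$ on $V_q$, where $\omega_R$ is nondegenerate by (\ref{rad}).

The bilinear form $\omega_R(\dot f,g)$ is symmetric by (\ref{inv}), and its kernel in $V_q$ consists of the $f$ with $\dot f=0$. Hence $\dot f\mapsto h(f)^{1/2}$ is a norm on the space of derivatives of elements of $V_q$. This space is $V_{q/s}$ if $q(0)=0$, and $V_q$ otherwise. The norm is invariant under time shifts, so every function in this space is bounded on the real line. Consequently $q/s$, respectively $q$, has only simple imaginary roots.

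All poles of $R$ are thus imaginary. They are simple, except possibly for a double pole at $0$. Partial fractions and $R^*=R$ give the expansion (\ref{pos}), with distinct $\nu_k\ge0$, or (\ref{pos2}), with distinct real $\nu_k$. The coefficients are real, and it remains to find their signs.

Let $R_k$ be a nonzero term of the expansion. Let $q_k$ be its denominator, and put $Q_k=q_k^*R_kq_k$ and $f_k=(p/q_k)f\in V_{q_k}$. By linearity and (\ref{filter}),
\begin{equation}\label{sum}
\omega_R(f,g)=\sum_kC_{Q_k}(f_k,g_k).
\end{equation}
There are two types of term, the first of which includes $m/s^2$:
\[
\begin{array}{c|c|c}
R_k & Q_k & \hbox{contribution to }h(f)\\ \hline
m_k/(s^2+\nu_k^2) & m_k(s^2+\nu_k^2) & m_k\big(\dot f_k^{\,2}+\nu_k^2f_k^2\big)\\
\mu_k/(\nu_k+\epsilon s) & \mu_k(\nu_k+\epsilon s) & \mu_k\nu_k\,f_k^2
\end{array}
\]
A term of the second type with $\nu_k=0$ contributes nothing. The other terms have pairwise coprime denominators. Decomposing $V_p$ according to the roots of $p$, we see that their $f_k$ can be prescribed independently. Thus $h\ge0$ is equivalent to the inequalities in (\ref{pos}) and (\ref{pos2}).

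\subsection{Transmutation into free particles and oscillators}

Suppose that these inequalities hold. Introduce one vector $z_k$ for each term $R_k$, transforming by $\delta z_k=-f_k$, and take
\begin{equation}\label{osc}
L=-\tfrac12\sum_kz_k\cdot Q_kz_k .
\end{equation}
By Section 4.1 and (\ref{sum}), its central charges are $\omega_R$.

A term of the first type is a free particle or an oscillator of mass $m_k>0$. A term of the second type has $[z_{k1},z_{k2}]=i/\mu_k$ and energy $\frac12\mu_k\nu_kz_k^2\ge0$. All generators are at most quadratic in canonical variables, so they exponentiate in the Schr\"odinger representation. We obtain a unitary realization with $H\ge0$, which completes the proof of C.

The splitting into oscillators follows Pais and Uhlenbeck \cite{PU}. Choosing the weights of the modes to make the energy positive is the idea behind the alternative Hamiltonians for their model \cite{alt}. Statement C shows that no other construction can reach further values of the central charges.

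\subsection{Generators that must vanish}

Let $\hat q$ be the least common multiple of $q$ and $s$ if $p(0)=0$, and let $\hat q=q$ otherwise. Then $V_{p/\hat q}$ consists of the elements of $V_{p/q}$ of the form $\dot f$ with $f\in V_p$. For these $h(f)=0$, by (\ref{rad}). So (\ref{nec}) gives
\begin{equation}\label{vanish}
H\ \hbox{bounded below}\quad\Longrightarrow\quad T_g=0\ \hbox{ for all }g\in V_{p/\hat q}.
\end{equation}
The realization therefore factors through the smaller algebra $\g_{\hat q}$. We draw three consequences.

\medskip\noindent i) {\it The algebra $\g_p$ has a realization with $H$ bounded below and $T_f\neq0$ for all $f\ne0$ if and only if all roots of $p$ are imaginary and simple, except possibly for a double root at $0$.}

Necessity follows from (\ref{vanish}), which forces $p=\hat q$. For sufficiency we use (\ref{osc}) with $q=p$, so that $\omega_R$ is nondegenerate. This is possible unless $d\ne2$ and $0$ is a simple root. In that case we take $q=p/s$ and add a tensor factor $L^2(\RR^d)$. On this factor $H=0$, rotations act as usual, and $T_f$ generates translation by the constant vector $(p/s)f$.

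\medskip\noindent ii) {\it If $\g_p$ contains constant accelerations, then in any unitary realization either all $P_i$ vanish or the spectrum of $H$ is the whole real line.}

Here $s^3$ divides $p$, and hence $Q$. By (\ref{conc}), $K_i$ commutes with $P_i$. Suppose that $P_1\ne0$. On the orthogonal complement of $\ker P_1$, the self-adjoint operator $K_1/P_1$ obeys
\[
e^{-i\tau H}(K_1/P_1)e^{i\tau H}=K_1/P_1+\tau .
\]
Conjugation by $e^{i\alpha K_1/P_1}$ then shifts $H$ on this subspace by any constant, which proves the claim. The same mechanism operates in the massless representations of the Galilei group (see \cite{FPPP}).

\medskip\noindent iii) For $p=s^{N+1}$, bounded energy requires $A^0_i=\dots=A^{N-2}_i=0$. The only charges allowed are $c_{2N}$, with $(-1)^{N+1}c_{2N}\ge0$, and in the plane $c_{2N+1}$. For the algebra of \cite{LSZ}, (\ref{lsz}) shows that the exact condition is
\[
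\theta=0,\qquad c\ge0,\qquad\theta'\ \hbox{arbitrary}.
\]
The remaining generators $K_i,F_i$ then act as the translations and boosts of velocity space. The reading of velocities as positions, proposed in \cite{LSZ}, is thus forced by a lower bound on the energy. The electric and magnetic fields of that reading must then be absent.

\section{Final Remarks}

\begin{itemize}
\item In the setting of Section 4, infinite-dimensional families of displacements give no further charges $\{G_f,G_g\}$. If $E$ depends on $x$ or its derivatives, then $\partial_fE=0$, evaluated at a suitable point, is a nontrivial linear equation for $f$ with constant coefficients. Together with its rotated copies it confines $f$ to a finite-dimensional space. If $E$ has no such dependence, (\ref{W}) gives $W=0$ and the brackets vanish.

\item The first-order model of \cite{GL} reduced to an ordinary Newton--Hooke particle after one condition on the charges, or two in the plane. For $p=s^j(s^2\pm\nu^2)$, formula (\ref{rad}) shows that the charges descend to the Newton--Hooke quotient exactly when $R$ has no pole at $0$. This is $\lfloor j/2\rfloor$ conditions, or $j$ in the plane, which matches \cite{GL} for $j=2$. The model (\ref{LR}) realizes the charges whether or not these conditions hold.

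\item Statement B assumes smoothness for all values of $x$ and its derivatives, so it does not classify singular or multivalued Lagrangians. Statement C assumes a positive inner product and concerns only the spectrum of $H$. It does not exclude indefinite-metric quantizations, or systems whose energy is unbounded but whose evolution is well behaved \cite{Smi}.
\end{itemize}

\end{document}
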